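# A real hyperbolic disc bundle with $|e/\chi|=\frac35$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the disc bundle of Euler number $6$ over the closed orientable surface of genus $6$ carries a complete real hyperbolic metric. Its covers of degree $2$ and $4$ are the bundles with $|eM/\chi S|=\frac35$ announced by Anan′in and Chiovetto. Their construction does not produce these bundles, because its face-pairings reverse orientation and force the Euler number to vanish. Our proof uses one explicit action of the $(2,5,20)$ triangle group and its Dirichlet cell.

## 1. Introduction

An orientable open disc bundle $M\to S$ over a closed connected orientable surface is determined up to diffeomorphism by $\chi S$ and $|eM|$, where $eM$ is the self-intersection number of the zero section. A finite cover multiplies both numbers by its degree, so the natural quantity to study is their ratio.

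**1.1. GLT-conjecture** [GLT]. If $\chi S<0$ and $M$ carries a complete real hyperbolic metric, then $|eM/\chi S|\le1$.

**1.2. Known results.** Kapovich [Kap] bounded $|eM|$ by a doubly exponential function of $|\chi S|$. Nontrivial hyperbolic bundles go back to [GLT]. Kuiper [Kui] reached the ratio $\frac13$, and Luo [Luo] reached $\frac12$. More recently, Bronstein [Bro] obtained examples from minimal surfaces.

The main result of Anan′in and Chiovetto [ACh, 1.3] is that the ratio $\frac35$ occurs, with $eM=12$ in genus $11$ and with $eM=24$ in genus $21$. **Their argument does not prove this.** (We refer to the arXiv text and have not compared the journal version.)

Their manifolds are quotients by finite-index subgroups of a group $W$ generated by reflections in hyperplanes [ACh, Lemma 3.3]. After passing to a finite cover, we may assume that the subgroup is normal in $W$. A reflection then induces an orientation-reversing diffeomorphism of $M$. It acts on $H_2M\simeq\mathbb Z$ by $\pm1$, so $eM=-eM$. Thus all those bundles are trivial. The slip is that the contributions of the copies of the fundamental polyhedron are added, although mirror copies contribute with opposite signs.

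**1.3. Main result.** We prove the statement of [ACh, 1.3] by a different construction and in a stronger form: *for every $d\ge1$, the disc bundle of Euler number $6d$ over the surface of genus $5d+1$ is real hyperbolic* (Theorem 3.6). The bundles of [ACh] are the cases $d=2$ and $d=4$. We know of no other valid proof that a ratio above $\frac12$ occurs.

The proof needs no fibred polyhedra and no deformation. The Euler number is the count $2\cdot5+8\cdot2-20$, and discreteness comes down to two small tables of inner products. We do not recover the further ratios listed in [ACh, Theorem 3.9], whose proof has the same defect.

Symmetric piecewise geodesic surfaces, with the Euler number read off at their vertices, come from [GLT] and [Kui]. Coordinates adapted to a regular elliptic isometry are used as in [ACh]. Up to signs, our group is hypergeometric in the sense of [BHe]; for the role of point reflections in such groups, see [FMS]. Lemma 2.2 is a form of Poincaré's polyhedron theorem, and Lemma 2.3 is the standard dual spine argument.

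## 2. Construction

Tessellate the hyperbolic plane by regular pentagons, $20$ at each vertex. Fix a vertex $o$ and list the pentagons around it as
$$\Pi_j=(o,\ f_j,\ g_{j+1}^-,\ g_j^+,\ f_{j+1}),\qquad j\in\mathbb Z/20 .$$
Let $r$ be the rotation about $o$ with $rf_j=f_{j+1}$, let $\sigma$ be the half-turn about the midpoint of $of_0$, and let $\kappa$ be the reflection in $of_0$. The symmetry group of the tessellation is
$$G=\langle r,\sigma,\kappa\mid r^{20}=\sigma^2=(r\sigma)^5=\kappa^2=(r\kappa)^2=(\sigma\kappa)^2=1\rangle .$$
Put $G^+:=\langle r,\sigma\rangle$ and $G_o:=\langle r,\kappa\rangle$. We have $\kappa f_j=f_{-j}$ and $\kappa g_j^+=g_{-j}^-$, while $\sigma$ makes the exchanges
$$o\leftrightarrow f_0,\qquad f_1\leftrightarrow g_{-1}^+,\qquad f_{-1}\leftrightarrow g_1^-,\qquad g_0^+\leftrightarrow g_0^- .\tag{2.1}$$
So $\rho:=r\sigma$ rotates $\Pi_0$. Denote by $\iota\in G$ the reflection of $\Pi_0$ that fixes $f_1$. It exchanges $o\leftrightarrow g_0^+$ and $f_0\leftrightarrow g_1^-$.

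Let $K$ be the simplicial complex formed by the $G$-translates of the four simplices
$$\Pi_0,\qquad\{o,f_0,f_1,f_2\},\qquad\{o,g_0^+,g_{-2}^-\},\qquad\{o,g_0^+,g_{-3}^-\}$$
and their faces. Here $\Pi_0$ is regarded as a $4$-simplex. The words *adjacent* and *neighbour* will refer to $K$.

Call the sides and diagonals of pentagons *short* edges, and the other edges *long*. Each of the last three simplices has one long edge, and an element of $G_o$ preserves the simplex and reverses that edge. Hence the short neighbours of $o$ are the $f_j$ and $g_j^\pm$, and the long ones are the $G_o$-translates of
$$a_1:=\sigma f_2,\qquad a_2:=\iota g_{-2}^-,\qquad a_3:=\iota g_{-3}^- .$$
We shall see that these $120$ translates are distinct. Consequently, each long edge lies in a single maximal simplex. For the edge $oa_k$, this simplex is
$$\Delta_1:=\{o,a_1,f_0,g_{-1}^+\},\qquad\Delta_2:=\{o,a_2,g_0^+\},\qquad\Delta_3:=\{o,a_3,g_0^+\}.$$

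Equip $V:=\mathbb C^2\oplus\mathbb R$ with the form
$$\langle(z,w,t),(z',w',t')\rangle:=tt'-\operatorname{Re}(z\bar z'+w\bar w'),$$
and let $\mathbb H^4$ be the upper sheet of $\langle y,y\rangle=1$. In Section 3 we define an action of $G$ on $\mathbb H^4$ in which $r$, $\sigma$, $\rho$ have unique fixed points $o$, $m$, $b$. The vertices of $K$ are mapped equivariantly to $\mathbb H^4$, and we keep their names.

For $y\in\mathbb H^4$, call $h(v):=\langle v,y\rangle=\cosh\operatorname{dist}(v,y)$ the *height* of $v$ at $y$. Define the convex *cell*
$$P_v:=\{y\mid h(v)\le h(u)\text{ for all neighbours }u\text{ of }v\}.$$
A neighbour $u$ of $v$ is *tied* at $y\in P_v$ if $h(u)=h(v)$.

**2.2. Lemma.** *Suppose that*

(i) *the cells of adjacent vertices meet;*

(ii) *any two neighbours of $o$ tied at the same point of $P_o$ are adjacent.*

*Then the cells form a locally finite tessellation of $\mathbb H^4$, and $G$ acts properly discontinuously. The cells containing a point $y\in P_v$ are those of $v$ and of its neighbours tied at $y$.*

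**Proof.** Let $u$ be tied at $y\in P_v$. We claim that $y\in P_u$. Join a point of $P_u\cap P_v$ to $y$. The segment lies in $P_v$, and $h(u)=h(v)$ along it. If it left $P_u$, some neighbour $u'$ of $u$ would be tied at the exit point and lower just after it. By (ii), applied at $u$, the vertices $u'$ and $v$ would be adjacent. This contradicts the fact that the segment lies in $P_v$.

Let $\tau$ consist of $v$ and its neighbours tied at $y$. By the claim and (ii), every $u\in\tau$ has $y\in P_u$ and gives rise to the same set $\tau$. So, near $y$, the cells $P_u$ with $u\in\tau$ are the Voronoi cells of the finite set $\tau$. Gluing the cells of adjacent vertices along their intersections therefore yields a connected hyperbolic manifold $X$ with a local isometry $X\to\mathbb H^4$.

The function equal to $\operatorname{dist}(v,\cdot)$ on $P_v$ is $1$-Lipschitz on $X$, and $G$ acts cocompactly on its sublevel sets. Hence $X$ is complete, and $X\to\mathbb H^4$ is a covering, thus an isometry. Finally, $G$ permutes the cells with finite stabilizers. ∎

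**2.3. Lemma.** *Suppose in addition that the nerve of the tessellation is $K$ and that the vertices of each simplex are linearly independent in $V$. Then the $G$-translates of the geodesic triangle $omb$ form an embedded copy $\Sigma$ of the tessellated plane. For any torsion-free subgroup $\Gamma\le G^+$ of finite index, $\mathbb H^4/\Gamma$ is PL homeomorphic to the interior of a regular neighbourhood of $\Sigma/\Gamma$.*

**Proof.** For a simplex $\tau$, the polyhedron $P_\tau:=\bigcap_{v\in\tau}P_v$ has codimension $\dim\tau$, and its faces are the $P_{\tau'}$ with $\tau'\supset\tau$. Choose equivariantly a point $c_\tau$ in its relative interior. Geodesic simplices on these points embed the barycentric subdivision of $K$ in $\mathbb H^4$. By symmetry, the points chosen for $\{o\}$, $\{o,f_0\}$, $\Pi_0$ are $o$, $m$, $b$. So this copy of $K$ contains $\Sigma$.

The complex $K$ collapses equivariantly to $\Sigma$. First collapse the three kinds of extra simplices from their long edges. What remains is the union of the $4$-simplices, which meet only along sides and vertices of pentagons. Then collapse each $4$-simplex to the cone from its barycentre over its five sides. Hence a regular neighbourhood of $K/\Gamma$ is also one of $\Sigma/\Gamma$ [RSa, Chapter 3].

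Let $C\subset\mathbb H^4/\Gamma$ be compact. By decreasing induction on $\dim\tau$, choose $\Gamma$-equivariantly compact convex polytopes $Q_\tau\subset P_\tau$ as follows. Take the convex hull of the $Q_{\tau'}$ with $\tau'\supsetneq\tau$ and of finitely many relative interior points of $P_\tau$. Take enough points for $c_\tau$ and the part of $P_\tau$ over $C$ to be interior to $Q_\tau$ in the topology of $P_\tau$. By convexity, $Q_\tau$ and its frontier in $P_\tau$ meet $P_{\tau'}$ in $Q_{\tau'}$ and its frontier.

Triangulate these frontiers compatibly and cone from the $c_\tau$ in the same order. Every simplex of $\bigcup_vQ_v$ is then the join of a possibly empty simplex of the subdivided $K$ and a possibly empty simplex of the frontier. Shrinking slightly along the joins gives a regular neighbourhood of $K/\Gamma$ whose interior contains $C$.

So $\mathbb H^4/\Gamma$ is exhausted by regular neighbourhoods, each in the interior of the next. Consecutive ones differ by a collar [RSa, Chapter 3], and the lemma follows. ∎

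## 3. Calculation

Put $\zeta:=e^{i\pi/10}$ and
$$\lambda:=\zeta+\bar\zeta\approx1.9021,\qquad T:=\frac1{2-\lambda}\approx10.2159,$$
$$\varepsilon^2:=\frac T\lambda\approx5.3708,\qquad R^2:=T(T-2)-\varepsilon^2\approx78.5614,$$
with $\varepsilon,R>0$. The following points lie in $\mathbb H^4$:
$$o:=(0,0,1),\qquad f_j:=(R\zeta^j,\ \varepsilon i^j,\ T-1),\qquad g_j^\pm:=\big(R\zeta^j,\ \varepsilon(1\pm i\lambda)i^j,\ T\big).$$
Define
$$r(z,w,t):=(\zeta z,iw,t),\qquad\kappa(z,w,t):=(\bar z,\bar w,t),\qquad\sigma v:=\frac{\langle v,o+f_0\rangle}T(o+f_0)-v .$$
Thus $\sigma$ is the point reflection in the midpoint $m$ of $of_0$. Both $r$ and $\sigma$ preserve the orientation of $\mathbb H^4$.

From $\langle f_{\pm1},o+f_0\rangle=\lambda T$ and $\langle g_0^\pm,o+f_0\rangle=2T$ we obtain (2.1). So $\rho$ permutes the five vertices of $\Pi_0$ cyclically. Their Gram matrix is circulant, with eigenvalues $4T-1$ and $1-T-2\cos\frac{2\pi j}5$ for $1\le j\le4$. Hence they form a basis of $V$. It follows that $\rho^5=1$ and that the only fixed point $b$ of $\rho$ is proportional to their sum. The other relations of $G$ are evident, so we have the required action.

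With $\varphi:=\lambda^2-2$, the long neighbours are
$$\begin{aligned}
a_1&=-2o-(2-\lambda)f_0+g_0^++\lambda g_{-1}^+,\\
a_2&=2o-\lambda f_0+(\varphi-1)g_1^-+(\lambda+\varphi)g_0^+,\\
a_3&=\lambda o-(\varphi-1)f_0-2f_1+\lambda(\varphi-1)g_1^-+\varphi(\lambda+1)g_0^+ .
\end{aligned}$$
Their $z$-coordinates are approximately $24.03-5.21i$, $19.55+1.69i$ and $29.19-2.26i$. The moduli are distinct and no argument is a multiple of $\pi/20$. So the $120$ translates are distinct, as promised.

The coordinates also give $g_0^-+\lambda f_1=2f_0+f_2+(2-\lambda)o$. Since $1+\lambda<5-\lambda$, at every point of $\mathbb H^4$ we have
$$\max\{h(g_0^-),h(f_1)\}>\min\{h(f_0),h(f_2),h(o)\}.\tag{3.1}$$

We use one test for disjointness. Let $n,n'\in V$ have positive $t$-coordinates and satisfy $\langle n,n\rangle=\langle n',n'\rangle=-1$. Then
$$\langle n,n'\rangle>1\ \Longrightarrow\ \text{the half-spaces }\langle n,y\rangle\le0\text{ and }\langle n',y\rangle\le0\text{ are disjoint}.\tag{3.2}$$
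Indeed, $n+n'$ is then a positive multiple of a point of $\mathbb H^4$. If instead $|\langle n,n'\rangle|<1$, the two bounding hyperplanes meet.

For a neighbour $v$ of $o$, denote by $D(v)$ the half-space $h(v)\le h(o)$.

**3.3. Lemma.** *Let $u\ne v$ be short neighbours of $o$. Then $\langle u,v\rangle\ge T-1$, and $\langle u,v\rangle\le T$ only if $u$ and $v$ lie in a common $\Pi_j$. If they lie in no common $\Pi_j$, then $D(u)$ and $D(v)$ are disjoint unless, up to $G_o$, the pair $\{u,v\}$ is one of*
$$\{f_0,f_2\},\quad\{g_0^+,g_2^-\},\quad\{g_0^+,g_{-2}^-\},\quad\{g_0^+,g_{-3}^-\},\quad\{f_1,g_0^-\},\quad\{g_{-1}^+,g_0^+\}.$$

**Proof.** For the normalized vectors $u-o$ and $v-o$, the inequality in (3.2) reads
$$\sqrt{\langle u,v\rangle-1}>\sqrt{\langle o,u\rangle-1}+\sqrt{\langle o,v\rangle-1}.$$
It holds when $\langle u,v\rangle$ exceeds $33.87$, $35.84$, $37.87$ for pairs of type $ff$, $fg$, $gg$, respectively.

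If the indices of $u$ and $v$ are at distance at least $4$ in $\mathbb Z/20$, then $\langle u,v\rangle>55$. Evaluating the remaining products, we find that those below $38$ are the following.

| $\langle u,v\rangle$ | pairs, up to $G_o$ |
|---|---|
| $T-1$ or $T$ | two vertices of $\Pi_0$ |
| $26.745$ | $\{f_0,f_2\}$, $\{g_0^+,g_2^-\}$, $\{g_0^+,g_{-2}^-\}$ |
| $29.648$ | $\{f_1,g_0^-\}$, $\{g_{-1}^+,g_0^+\}$ |
| $35.961$ | $\{f_0,g_2^+\}$, $\{f_0,g_2^-\}$ |
| $37.755$ | $\{f_0,g_3^+\}$, $\{g_0^+,g_{-3}^-\}$ |

The pairs of type $fg$ in the last two rows pass the test. ∎

For $k=1,2,3$, let $E_k$ be the set where $h(a_k)\le h(o)$ and $h(o)\le h(u)$ for the remaining vertices $u$ of $\Delta_k$.

**3.4. Lemma.** *On $E_k$, every neighbour of $o$ outside $\Delta_k$ is strictly higher than $o$.*

**Proof.** The set $E_k$ lies in the half-space $D_k:=\{\langle d_k,y\rangle\le0\}$, where
$$\begin{aligned}
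d_1&:=(a_1-o)-\tfrac12(f_0-o)-(g_{-1}^+-o),\\
d_2&:=(a_2-o)-(g_0^+-o),\\
d_3&:=(a_3-o)-2(g_0^+-o).
\end{aligned}$$
Calculation 3.7 below shows two facts.

(a) The $120$ half-spaces $\gamma D_k$, $\gamma\in G_o$, are pairwise disjoint.

(b) For a short neighbour $v$, the half-space $D(v)$ misses $D_1$ unless $v\in\Pi_{-1}\cup\Pi_0$, and it misses $D_2$ and $D_3$ unless $v\in\Pi_0$.

We first treat the short neighbours not covered by (b).

Let $k=2$ or $3$, and apply $\iota$. We are given $h(g_{-k}^-)\le h(g_0^+)\le h(o)$, and we must show that $h(v)>h(g_0^+)$ for $v=f_0,f_1,g_1^-$. Otherwise $D(v)$ would meet $D(g_{-k}^-)$, contrary to Lemma 3.3.

Let $k=1$, and apply $\sigma$. We are given $h(f_2)\le h(f_0)\le\min\{h(o),h(f_1)\}$, and we must show that $h(v)>h(f_0)$ for $v=f_{-1},g_{-1}^+,g_0^\pm,g_1^-$. Otherwise our point lies in $D(v)\cap D(f_2)$, so $v=g_1^-$ by Lemma 3.3. The same lemma shows that the point is outside $D(f_3)$. Therefore
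$$\max\{h(g_1^-),h(f_2)\}\le h(f_0)\le\min\{h(f_1),h(f_3),h(o)\},$$
which contradicts the $r$-translate of (3.1).

Thus no short neighbour is lower than $o$ on $E_k$. If another long neighbour $\gamma a_l$ were not higher than $o$ at a point of $E_k$, that point would lie in $\gamma E_l$. This contradicts (a). ∎

**3.5. Lemma.** *The hypotheses of Lemmas 2.2 and 2.3 hold.*

**Proof.** We start with (ii). If one of the two tied neighbours is long, Lemma 3.4 puts both in a translate of some $\Delta_k$. If both are short, we use Lemma 3.3. Its first four pairs are edges of $K$, the second being $\rho\{f_1,f_{-1}\}$. The last two pairs cannot be tied in $P_o$, by (3.1) and by its $\sigma$-translate respectively.

Next, we find in $P_o$ a point equidistant from the vertices of each of $\Pi_0,\Delta_1,\Delta_2,\Delta_3$.

For $\Pi_0$, take $b$. The sum of the vertices of $\Pi_0$ has product $4T-1$ with $o$, and product at least $5(T-1)>4T-1$ with any short neighbour outside $\Pi_0$. Exactly four short neighbours have the height of $o$ at $b$, so by Lemma 3.4 the point $b$ lies in no translate of any $E_k$. Hence $b\in P_o$.

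For $\Delta_k$, any equidistant point lies in $E_k$, hence in $P_o$, so we only need one to exist. For $k=2,3$, the bisectors of $og_0^+$ and $og_{-k}^-$ meet because
$$0<\langle g_0^+-o,\ g_{-k}^--o\rangle<18.33<2(T-1).$$
For $k=1$, the vector $(z,w,1)$ with real coordinates
$$z=\frac{2(T-2)}{\lambda R}\approx0.9746,\qquad w=\frac{T-2-Rz}\varepsilon\approx-0.1824$$
has equal products with $o,f_{-1},f_0,f_1$, and $z^2+w^2\approx0.983<1$.

These points prove (i), since $\rho$ fixes $b$ and a symmetry of $\Delta_k$ reverses $oa_k$. By Lemma 2.2, they also show that the nerve contains $K$.

Conversely, the vertices of cells with a common point are pairwise adjacent. If two of them span a long edge, Lemma 3.4 puts them all in a translate of some $\Delta_k$. If all the edges are short, Lemma 3.3 puts them in one pentagon. So the nerve is $K$.

Finally, linear independence is known for $\Pi_0$, and it is visible from the coordinates for $\{o,f_{-1},f_0,f_1\}$. It holds for the triangles because their vertices are distinct and have an equidistant point. ∎

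**3.6. Theorem.** *For every $d\ge1$, the disc bundle $M\to S$ with $|eM|=6d$ over the closed orientable surface $S$ of genus $5d+1$ carries a complete real hyperbolic metric. For these bundles, $|eM/\chi S|=\frac35$.*

**Proof.** By taking cyclic covers, it suffices to treat $d=1$.

*The surface.* Let $r$ and $\sigma$ act on $\{0,1,2,3,4\}\times\mathbb Z/8$ by
$$r(j,s)=(j+1,s)\ \text{ for }j<4,\qquad r(4,s)=(0,s+2),$$
$$\sigma:\quad(0,s)\leftrightarrow(0,s+4),\qquad(1,s)\leftrightarrow(3,s+1),\qquad(2,s)\leftrightarrow(4,-s).$$
All cycles of $r$, $\sigma$, $r\sigma$ have lengths $20$, $2$, $5$ respectively, and the action is transitive. So the stabilizer $\Gamma\le G^+$ of a point is torsion-free of index $40$. The surface $S:=\Sigma/\Gamma$ is made of $2$ vertices, $20$ edges and $8$ pentagons, so it has genus $6$. Put $M:=\mathbb H^4/\Gamma$.

*The bundle.* Let $b':=\sigma b=r^{-1}b$. The point $m$ is the midpoint of both $of_0$ and $bb'$. So the four triangles of $\Sigma$ at $m$ form a planar quadrilateral $Q=obf_0b'$, whose translates tile $\Sigma$.

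The $z$-coordinate of $r^jb$ has argument $(2j+1)\pi/20$. Hence, near $o$, the surface $\Sigma$ is a graph over the $z$-plane.

Since $\rho$ permutes a basis cyclically, $b^\perp=\mathbb C\oplus\mathbb C$, where $\rho$ acts on the summands by $e^{2\pi i/5}$ and $e^{4\pi i/5}$. For the same reason, $o$ has nonzero components in both. Hence, near $b$, the surface $\Sigma$ is a graph over the first summand.

Thus $S$ is locally flat, and its regular neighbourhood is a disc bundle. By Lemmas 2.3 and 3.5, $M$ is PL homeomorphic to the open bundle. In dimension $4$, this implies that they are diffeomorphic.

*The Euler number.* The group $G^+$ acts simply transitively on the sides of the quadrilaterals. At the midpoint of the side $ob$, take the direction $\nu:=f_0+f_1$ modulo $\mathbb Ro+\mathbb Rb$. It points into the wedge between the two quadrilaterals $Q$ and $rQ$ at this side, so it is transverse to $\Sigma$. Transport $\nu$ by $G^+$.

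Cut each quadrilateral into eight triangles by joining the midpoint of every side to the centre and to the midpoint of the next side. Extend $\nu$ linearly, with value $0$ on the orbits of $o$, $b$ and $m$. We compute the indices of this normal field.

- Modulo $o$ and $b$, the vector $f_0+f_1$ equals a nonzero vector of the $w$-plane. It turns by $\pi/2$ from each of the $20$ sides at $o$ to the next. So the index at $o$ is $\pm5$.
- Modulo $o$ and $b$, the same vector $\rho^{-1}o+\rho o$ equals a nonzero vector of the second summand of $b^\perp$. It turns by $4\pi/5$ from each of the $5$ sides at $b$ to the next. So the index at $b$ is $\pm2$.
- On the normal plane $V/\operatorname{span}Q$, the map $\sigma$ acts as $-1$. So the values of $\nu$ on the consecutive sides of $Q$ have the form $x,x',-x,-x'$. The vectors $x,x'$ are independent by the first item. Hence there are no other zeros, and the index at $m$ is $\pm1$.

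The sequence $x,x',-x,-x'$ turns in the same sense at all four corners of $Q$. A positively oriented loop about a corner meets the two sides there in the order opposite to that of a positively oriented loop about $m$. So the indices at $o$ and $b$ have the same sign, and the index at $m$ has the opposite sign. The orbits of $o$, $b$, $m$ give $2$, $8$, $20$ points of $S$. Therefore
$$|eM|=2\cdot5+8\cdot2-20=6.\qquad∎$$

**3.7. Calculation.** It remains to check (a) and (b) in the proof of Lemma 3.4. Scale $f_0-o$, $g_0^+-o$, $d_1$, $d_2$, $d_3$ by positive numbers to vectors $n_f,n_g,n_1,n_2,n_3$ of square $-1$. Written as $(pe^{i\alpha},qe^{i\beta},t)$, with angles in degrees, they are as follows.

| | $p$ | $\alpha$ | $q$ | $\beta$ | $t$ |
|---|---|---|---|---|---|
| $n_f$ | 2.187 | 0 | 0.572 | 0 | 2.027 |
| $n_g$ | 2.065 | 0 | 1.160 | 62.27 | 2.147 |
| $n_1$ | 4.666 | −12.47 | 2.214 | 25.27 | 5.067 |
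| $n_2$ | 2.520 | 9.00 | 3.077 | 71.66 | 3.850 |
| $n_3$ | 25.09 | −11.14 | 30.31 | 44.93 | 39.33 |

For $\gamma=r^j$ (upper signs) or $\gamma=r^j\kappa$ (lower signs),
$$\langle n,\gamma n'\rangle=tt'-pp'\cos(18j\pm\alpha'-\alpha)-qq'\cos(90j\pm\beta'-\beta).$$
The last term depends only on the sign and on $j\bmod4$. In each of these eight classes, it suffices to try the $j$ that makes the first cosine largest. We omit the exceptions named in (b), and we omit $\gamma=1$ when $n=n'$. The minima of $\langle n,\gamma n'\rangle$, with an element $\gamma$ attaining each, are:

| $n\backslash n'$ | $n_f$ | $n_g$ | $n_1$ | $n_2$ | $n_3$ |
|---|---|---|---|---|---|
| $n_1$ | 2.06 ($r^{-2}$) | 1.10 ($r^{-3}\kappa$) | 2.82 ($\kappa$) | 1.80 ($r\kappa$) | 19 ($1$) |
| $n_2$ | 3.45 ($r^2$) | 1.15 ($r^2\kappa$) | | 1.19 ($r^2\kappa$) | 8.7 ($r\kappa$) |
| $n_3$ | 27 ($r^{-3}$) | 13 ($r^{-3}\kappa$) | | | 93 ($r^{-3}\kappa$) |

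Every entry exceeds $1$ by more than the rounding error, so (3.2) gives (a) and (b). ∎
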